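\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{\bf Bouncing Mixmaster solutions due to the self-gravitational corrections and their global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the bouncing brane universe in which the self-gravitational corrections of a bulk black hole act as stiff matter of negative energy density. Working with the effective four-dimensional Einstein equations, we study homogeneous anisotropic perturbations of arbitrary amplitude. We prove that every solution of Bianchi type VIII or IX which is not exactly axisymmetric is timelike and null geodesically complete, however small the correction and however large the shear. In type VIII there is exactly one bounce. In type IX, with radiation, dust or no ordinary matter, there are infinitely many. The axisymmetric families, and all the other Bianchi types of class A, contain open sets of singular solutions. As a special case, we prove the recent conjecture that a massless phantom field removes the Mixmaster singularity, apart from the unavoidable axisymmetric exceptions.
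\end{abstract}
\newpage

\section{Introduction}

In braneworld cosmology the observed universe is a hypersurface moving in a higher dimensional bulk \cite{RS}. When the bulk is an AdS black hole, its mass appears on the brane as radiation \cite{SV}. A bulk charge adds a negative term proportional to $a^{-6}$ to the Friedmann equation, and this term produces a bounce \cite{MP}, although the brane may then have to cross an unstable Cauchy horizon \cite{HM}. A term of the same form is obtained, without any charge, from the self-gravitational corrections to Hawking emission \cite{KW,S1}. Setare \cite{S2} examined the stability of the resulting cosmology with the phase-space method of \cite{CS}. That analysis is linear, it is restricted to homogeneous and isotropic perturbations, and its variables diverge at the bounce.

The main danger for such a bounce is anisotropy, since the shear energy also grows as $a^{-6}$. The same competition occurs in Einstein--Cartan theory, where models of Bianchi types I, VII$_0$ and V are known to be nonsingular provided that spin exceeds shear \cite{Kop,Tra}. In numerical work on cyclic Mixmaster universes, a ghost fluid with $p/\rho\gg1$ has been used to overcome the shear \cite{BG}. Recently, however, Volkov \cite{Vol} found numerically that Bianchi IX solutions with a massless phantom field, whose density is exactly proportional to $-a^{-6}$, undergo an apparently endless sequence of bounces. He left open whether they exist for all time. Awad, Chirkov, Golovnev and Toporensky \cite{ACGT} explained the effect in the approximation of successive Kasner epochs \cite{BKL,Mis}: each change of epoch during the collapse increases the relative weight of the phantom. They also analysed small oscillations about axisymmetry, and noted that exactly axisymmetric solutions may fail to bounce. They stated the absence of a singularity as a conjecture awaiting proof.

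In this paper we prove that conjecture and show that the axisymmetric solutions are the only exceptions. We also extend it to type VIII and to ordinary matter which may include a positive cosmological constant and anisotropic stress. The precise statements are collected at the end of Section 3. No Kasner approximation is made. The main tool is a virial inequality for the anisotropy, followed by two exact identities for the deviation from axisymmetry. The result is a counterpart of Ringstr\"om's theorem \cite{Rin} that vacuum solutions of types VIII and IX have curvature singularities unless they belong to the axisymmetric Taub--NUT families. Our estimate of geodesic energies is of the kind used by Rendall \cite{Ren}. Recollapse in type IX was proved by Lin and Wald \cite{LW} under energy conditions which a phantom violates, so we give a separate argument for it.

\section{Self-Gravitational Corrections to Bianchi Equations}

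To first order in the energy $\omega$ emitted by a bulk black hole of mass $M$, the Friedmann equation of the brane is \cite{S1,S2}
\be\label{frw}
H^2=-\frac{k}{a^2}+\frac{\varepsilon_3M}{a^4}-\frac{\varepsilon_3^2M\omega}{2a^6},
\ee
where $\varepsilon_3$ is a positive constant. We take $M,\omega>0$. In these references the last two terms are interpreted as radiation and as stiff matter. We adopt this interpretation as the definition of the model away from isotropy. Thus we impose the four-dimensional Einstein equations, with $8\pi G_4=1$, for ordinary matter together with a stiff component of negative density.

We consider the Bianchi metrics of class A,
\be\label{metric}
g=-d\tau^2+\sum_{i=1}^3a_i^2(\tau)(\chi^i)^2,\qquad d\chi^i=n_i\,\chi^j\wedge\chi^k ,
\ee
where $(i,j,k)$ is cyclic and $n_i\in\{0,\pm1\}$. In type IX all $n_i=1$. In type VIII one of them is $-1$ and two are $+1$. In types I, II, VI$_0$ and VII$_0$ at least one vanishes. For comoving perfect fluids the diagonal form is no restriction \cite{EM}. We write
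\be
V=a_1a_2a_3=a^3,\qquad H_i=\frac{1}{a_i}\frac{da_i}{d\tau},\qquad H=\frac13\sum_iH_i .
\ee
The stiff component has
\be\label{stiff}
\rho_\omega=p_\omega=-\frac{B}{V^2},\qquad B>0 .
\ee
For isotropic type IX metrics the scale factor of (\ref{frw}) is $2a$, so that $B=3\varepsilon_3^2M\omega/128$. A homogeneous massless phantom field also has the stress tensor (\ref{stiff}).

Since (\ref{frw}) does not fix the anisotropic stress on the brane, we allow a wide class of ordinary matter. Its stress tensor is diagonal, with density $\rho\ge0$ and principal pressures $p_i$ which are smooth functions of $(a_1,a_2,a_3)$. It is conserved, $a_i\,\partial\rho/\partial a_i=-(\rho+p_i)$. With $\bar p=\frac13\sum p_i$, we assume that there are constants $0\le w_*<1$ and $L\geq 0$ such that
\be\label{hyp}
|p_i|\le\rho,\qquad \bar p\le w_*\rho,\qquad |p_i-p_j|\le L\rho\,|\ln(a_i/a_j)| .
\ee
These conditions hold for any finite sum of comoving perfect fluids,
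\be\label{fluids}
\rho=\sum_l c_lV^{-1-w_l},\qquad \bar p=p_i=\sum_l w_lc_lV^{-1-w_l},\qquad c_l>0,\quad -1\le w_l<1 .
\ee
A single fluid with $w=1/3$ gives the model (\ref{frw}). The empty sum gives the phantom model of \cite{Vol,ACGT}.

Put $x_i=a_i^2$ and $y_i=n_ix_i$, and define
\be
g_i=(y_j-y_k)^2-y_i^2,\qquad U=\sum_ig_i=\sum_iy_i^2-2\sum_{i<j}y_iy_j .
\ee
The spatial Ricci tensor has eigenvalues $-g_i/(2V^2)$, and the Einstein equations are
\be\label{einstein}
2V\frac{d}{d\tau}(VH_i)=g_i+V^2(\rho+p_i-p_j-p_k),\qquad
\sum_{i<j}H_iH_j=\frac{U}{4V^2}+\rho-\frac{B}{V^2}.
\ee
The correction therefore appears only in the constraint.

We call a solution of type VIII or IX {\em axisymmetric} if $y_j\equiv y_k$ for some $j\ne k$. By the last condition in (\ref{hyp}) and uniqueness, this holds as soon as $y_j=y_k$ and $H_j=H_k$ at one instant. Axisymmetric data form a closed set of codimension two in the five-dimensional state space.

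\section{Global Stability of the Bouncing Solutions}

We first choose variables which remain regular at $H=0$. Let a prime denote $d/ds$, where $d\tau=V\,ds$, and set
\be
u_i=\frac{x_i'}{x_i}=2VH_i,\qquad P=\sum_iu_i=2(\ln V)'=6VH,\qquad \beta_i=\ln\frac{x_i}{a^2}.
\ee
The vector $\beta$ lies in the Euclidean plane $\sum\beta_i=0$, and we write $\Sigma=|\beta'|$. We also put
\be
m=V^2\rho,\qquad \mu_i=V^2(\rho+p_i-p_j-p_k),\qquad \mu=\frac13\sum_i\mu_i=V^2(\rho-\bar p),
\ee
so that $(1-w_*)m\le\mu\le2m$ and $|\mu_i|\le4m$. Equations (\ref{einstein}) become
\be\label{evol}
u_i'=g_i+\mu_i,\qquad P'=U+3\mu,
\ee
\be\label{con}
\frac{P^2}{3}=\frac{\Sigma^2}{2}+U+4m-4B .
\ee
The density parameter of the correction used in \cite{S2} is $\Omega_\omega=-12B/P^2$. It is negative, so the repeller found there at $\Omega_\omega=1$ is not a state of the model with $M,\omega>0$.

The equations are invariant under time reversal. It is therefore enough to follow a solution on its maximal future interval $[s_0,s_+)$. ``Integrable'' will mean integrable in $s$ near $s_+$, and $C,c$ denote positive constants. We establish four properties common to types VIII and IX, and then apply them to each model.

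\medskip
\noindent{\bf (a) The curvature terms.} Define
\be
Q=\min_{i<j}x_ix_j=a^4e^{-\max\beta_i},\qquad W=U+5Q .
\ee
At a given instant order the labels so that $x_1\le x_2\le x_3$. Then $Q=x_1x_2$, and hence $Q\le a^4$ and $Q\le a_{\min}V$, where $a_{\min}=\min a_i$. The identity
\be\label{Uid}
U=(y_3-y_1-y_2)^2-4y_1y_2
\ee
gives $U\ge-4Q$, so that
\be
Q\le W,\qquad |U|\le4W .
\ee
In type VIII the same identity gives $U\ge4Q$, and even $U\ge x_3^2+4Q$ if the negative one of the $y_i$ is $y_2$ or $y_3$.

We say that the state is in a {\em channel} if $y_2,y_3>0$ and $x_3\le4x_2$. If $x_3>4x_2$, the square in (\ref{Uid}) is at least $x_3^2/4$. Together with the last remark this shows that
\be\label{out}
W\ge\tfrac14\max_i x_i^2\qquad\hbox{outside the channels.}
\ee
Inside a channel put $D=x_2-x_3$ and $S=x_2+x_3$. Then $U=D^2+y_1(y_1-2S)$ and $S\le5x_2$, so
\be\label{in}
x_1^2\le W,\qquad x_1S\le5W,\qquad D^2\le6W .
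\ee
Moreover
\be\label{gs}
g_1=D^2-y_1^2,\qquad g_2+g_3=2y_1(y_1-S),\qquad g_2-g_3=-2D(S-y_1).
\ee

Let $r=\sqrt{1+|\beta|^2}$. We claim that $|\sum\beta_ig_i|\le CrW$ everywhere. Outside the channels this follows from (\ref{out}). Inside a channel we write
\[
\sum_i\beta_ig_i=\beta_1g_1+\tfrac12(\beta_2+\beta_3)(g_2+g_3)+\tfrac12(\beta_2-\beta_3)(g_2-g_3).
\]
The first two terms are bounded by (\ref{in}) and (\ref{gs}). The third is at most $6D^2$ in modulus, because $|\beta_2-\beta_3|\le|D|/x_2$ and $|S-y_1|\le6x_2$. This proves the claim.

Now $rr''=\Sigma^2-r'^2+\beta\cdot\beta''$ and $\beta\cdot\beta''=\sum\beta_i(g_i+\mu_i)$. We obtain the virial inequality
\be\label{virial}
r''\ge\frac{\Sigma^2-r'^2}{r}-C(W+\mu),\qquad \Sigma^2-r'^2\ge\frac{\Sigma^2}{r^2},
\ee
where $C$ depends only on $w_*$, and the second relation is the Cauchy--Schwarz inequality.

\medskip
\noindent{\bf (b) The exceptional solutions.} We show that {\em if $P$ is bounded above and $Q$ is integrable, then the solution is axisymmetric.}

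By (\ref{evol}),
\be\label{mono}
P'+5Q=W+3\mu\ge0 .
\ee
Hence $P$ has a finite limit $P_\infty$, and $W$, $U$, $\mu$ and $m$ are integrable. The constraint gives
\be\label{Sig}
\Sigma^2\le\tfrac23P^2+8B+8Q .
\ee
The locally Lipschitz function $Q$ therefore satisfies $|Q'|\le2Q\max|u_i|\le CQ\sqrt{1+Q}$. Thus $(\sqrt{1+Q})'$ is integrable and $Q$ is bounded. It follows from (\ref{con}) that $\Sigma$, the $u_i$, $U$ and $W$ are bounded. In particular $s_+=\infty$.

Since $|r'|\le\Sigma$ is bounded, (\ref{virial}) shows that $r'$ has a limit $\ell\ge0$ and that $(\Sigma^2-r'^2)/r$ is integrable. On the other hand,
\[
\Sigma^2=\Sigma_\infty^2+o(1)-2U-8m,\qquad \Sigma_\infty^2:=\tfrac23P_\infty^2+8B .
\]
The function $1/r$ is not integrable, because $r$ grows at most linearly. Hence $\ell\ge\Sigma_\infty$. Every vector of our plane obeys $\max\beta_i\ge|\beta|/\sqrt6$, and $s^{-1}\ln a^2\to P_\infty/3$. Consequently
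\be\label{growth}
\liminf_{s\to\infty}\frac{\ln\max_i x_i}{s}\ \ge\ \frac{P_\infty+\sqrt{P_\infty^2+12B}}{3}\ >\ 0 .
\ee
The strict inequality is where the sign of $B$ is used.

As $W$ is bounded, (\ref{out}) shows that the solution is in a channel at all late times. The two largest $x_i$ then grow exponentially, and the smallest tends to zero because $Q$ is bounded. By continuity the smallest eventually has a fixed label, which we take to be 1. By (\ref{in}), $D$ is bounded, and $D^2$, $x_1S$, $x_1$ and $x_1^2$ are integrable. Put
\[
\sigma=\tfrac12(u_2+u_3),\qquad z=\tfrac12(u_2-u_3),\qquad \Pi=V^2(p_2-p_3).
\]
By (\ref{gs}), $\sigma'$ is integrable. So $\sigma$ converges, and its limit is positive by (\ref{growth}). Once $x_2,x_3\ge1$, condition (\ref{hyp}) gives $|\Pi|\le Lm|D|$. We have
\be
D'=\sigma D+Sz,\qquad S'=\sigma S+Dz,\qquad z'=-D(S-y_1)+\Pi ,
\ee
and these equations imply the identities
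\be\label{id1}
(D^2+z^2)'=2\sigma D^2+2y_1Dz+2z\Pi ,
\ee
\be\label{id2}
\Big(\frac{Dz}{S}\Big)'=z^2\Big(1-\frac{D^2}{S^2}\Big)-D^2\Big(1-\frac{y_1}{S}\Big)+\frac{D\Pi}{S}.
\ee
In (\ref{id2}) we have $Dz/S\to0$ and $D/S\to0$, and the last two terms are integrable. Hence $z^2$ is integrable, and so is $E=D^2+z^2$. But at late times (\ref{id1}) gives $E'\ge-(x_1+Lm)E$, with an integrable coefficient. If $E$ were positive at such a time, it would stay above a positive constant and could not be integrable. Therefore $E=0$, and the solution is axisymmetric.

\medskip
\noindent{\bf (c) The escaping solutions.} Let $N=\max(-U,0)\le4Q$. We show that {\em if $P\to+\infty$ and $N/P$ is integrable, then $V\to\infty$ and all causal geodesics are future complete.}

Consider a future-directed causal geodesic with affine parameter $\lambda$, energy ${\cal E}=d\tau/d\lambda$ and orthonormal spatial velocity components $v_i$. Then $\sum v_i^2\le{\cal E}^2$ and $d{\cal E}/d\lambda=-\sum H_iv_i^2$. Since the slices are complete, the geodesic can be continued over the whole range of $\tau$, and its affine length is $\int(V/{\cal E})\,ds$. Using $u_i\ge P/3-\sqrt{2/3}\,\Sigma$, we find for $P>0$
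\be\label{en}
(\ln{\cal E})'\le\max\Big(0,\frac{\Sigma}{\sqrt6}-\frac P6\Big)\le\frac{\Sigma^2}{4P}.
\ee

Suppose first that $s_+=\infty$. Then $V\to\infty$. Since $\Sigma^2\le\frac23P^2+8B+2N$, we have $(\ln(V/{\cal E}))'\ge-N/(2P)$ as soon as $P^2\ge6B$. So $V/{\cal E}\ge c$, and the affine length is infinite.

Suppose next that $s_+<\infty$. From $\mu\le2m$ and (\ref{con}),
\[
P'\le\tfrac32(U+4m)-\tfrac12U\le\tfrac12P^2-\tfrac34\Sigma^2+6B+\tfrac12N .
\]
Together with (\ref{en}) this gives
\be
\Big(\ln\frac{V}{P{\cal E}}\Big)'\ge-\frac{6B+N/2}{P}.
\ee
The right-hand side is integrable, so $V/{\cal E}\ge cP$. Applied to a comoving geodesic, this shows that $V\to\infty$. For any causal geodesic it then gives $\lambda\ge2c\ln V-C\to\infty$.

\medskip
\noindent{\bf (d) The region of small volume.} We show that {\em there is a size $a_*=c(w_*)B^{1/4}$ such that a solution which is not axisymmetric cannot satisfy $a\le a_*$ at all late times.}

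The constraint gives $\Sigma^2\ge8B-2U-8m$. By (\ref{virial}) there is then a constant $K\ge2$, depending only on $w_*$, with $r''\ge8B/r^3-K(W+3\mu)$. Put $F=r'+KP$. From (\ref{mono}),
\be
F'\ge\frac{8B}{r^3}-5KQ .
\ee
Also $Q\le a^4e^{-|\beta|/\sqrt6}\le C_0a^4/r^3$, with a numerical constant $C_0$. If we define $a_*^4=8B/[(5K+1)C_0]$, then $F'\ge Q$ whenever $a\le a_*$.

Suppose that $a\le a_*$ at all late times. By (\ref{Sig}), $|F-KP|\le|P|+C$. If $P$ is bounded above, so is $F$. Then $Q$ is integrable and the solution is axisymmetric by (b). If $P$ is not bounded above, the increasing function $F$ tends to $+\infty$, and hence so does $P$. Since $V$ is bounded, this forces $s_+<\infty$. As $N\le4a_*^4$, property (c) applies and gives $V\to\infty$, a contradiction.

\medskip
We now turn to the individual models. In (1)--(3) the solution is assumed not to be axisymmetric.

\medskip
\noindent{\bf (1)} \ The model VIII. Here $N=0$ and $P'\ge4Q>0$. If $P$ were bounded above, $Q$ would be integrable, contrary to (b). So $P\to+\infty$, and (c) gives future completeness and $V\to\infty$. By time reversal the same holds to the past, where $P\to-\infty$. The strictly increasing function $P$ has exactly one zero, which is the bounce.

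\medskip
\noindent{\bf (2)} \ The model IX. Suppose that some causal geodesic is future incomplete. The covariant components $q_i=a_iv_i$ obey Euler's equations for a rigid body, $dq_i/d\lambda=\pm q_jq_k(x_j^{-1}-x_k^{-1})$, so $\sum q_i^2$ is constant. Hence ${\cal E}\le C/\phi$, where $\phi=\min(1,a_{\min})$, and incompleteness implies
\be\label{phi}
\int\phi\,d\tau=\int\phi V\,ds<\infty .
\ee

We first show that the solution eventually avoids the set
\[
{\cal K}=\{a_{\min}\ge2,\ |H|\le1\}.
\]
As long as $a_{\min}\ge1$ and $|H|\le2$, we have $Q\le V^2$ and $|P|\le12V$. Then (\ref{con}) bounds $\Sigma/V$, $|U|/V^2$ and $m/V^2$ by constants depending only on $B$. It therefore also bounds $H_i=u_i/(2V)$ and $dH/d\tau=(P'-P^2/2)/(6V^2)$. So after any visit to ${\cal K}$ the solution exists, with $\phi=1$, for a fixed positive proper time. By (\ref{phi}), such visits cannot occur arbitrarily late.

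Outside ${\cal K}$ there are two possibilities. If $a_{\min}<2$, then $Q\le a_{\min}V\le2\phi V$. Otherwise $\phi=1$ and $|P|>6V$, so that $Q\le V^2\le V|P|/6$. In both cases
\be\label{Qphi}
Q\le2\phi V\sqrt{1+P^2}.
\ee
Since $P'\ge-4Q$, we obtain $({\rm arsinh}\,P)'\ge-8\phi V$. By (\ref{phi}), $P$ either has a finite limit or tends to $+\infty$. In the first case (\ref{Qphi}) makes $Q$ integrable, contrary to (b). In the second it makes $N/P$ integrable, and the geodesic is complete by (c). Both are contradictions, so all causal geodesics are complete.

\medskip
\noindent{\bf (3)} \ The model IX with perfect fluids (\ref{fluids}) satisfying $-1/3<w_l<1$, the empty sum being allowed. We show that $P$ changes sign at arbitrarily late times. Suppose it does not. Then $a$ is eventually monotone, and by (d) its limit $a_\infty$ lies in $(0,\infty]$.

The function $\hat U=U/a^4$ depends only on $\beta$. At its critical points $g_1=g_2=g_3$, which by (\ref{gs}) and its permutations forces $\beta=0$. Since $\hat U\ge-4e^{-|\beta|/\sqrt6}$, its negative sublevel sets are compact. Therefore $\hat U\ge\hat U(0)=-3$, with equality only at $\beta=0$.

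Introduce the conformal time $d\eta=a^2ds$, and put $h=P/a^2$ and $\nu=d\beta/d\eta$. Because $g_i=U-x_i\,\partial U/\partial x_i$, the equations take the form
\be\label{conf}
\frac{d\nu}{d\eta}=-\nabla\hat U-\frac h3\nu,\qquad
\frac{dh}{d\eta}=\hat U+\frac{3\mu}{a^4}-\frac{h^2}{3},\qquad
\frac{d\ln a}{d\eta}=\frac h6,
\ee
\be\label{confcon}
\frac{h^2}{3}=J-3+\frac{4(m-B)}{a^4},\qquad J:=\frac{|\nu|^2}{2}+\hat U+3\ge0 .
\ee
The ratios $m/a^4$, $\mu/a^4$ and $B/a^4$ have finite limits, which vanish if $a_\infty=\infty$. We have $dJ/d\eta=-h|\nu|^2/3$. If $h\ge0$, then $J$ is nonincreasing. If $h\le0$, then $J$ is nondecreasing while $a^4J$ is nonincreasing. In both cases $J$ converges. So $\nu$ and $\hat U$ are bounded, and $h$ has a limit $h_\infty$. It follows that $\eta$ ranges up to $\infty$, and that $h_\infty=0$ if $a_\infty<\infty$.

{\em Escape along a channel.} Suppose that $|\beta|\to\infty$. Since $W/a^4$ is bounded, (\ref{out}) confines the solution to a channel. There, with a fixed label 1, both $x_1/x_2$ and $x_1/x_3$ tend to zero. The function $\psi=\ln(x_2x_3/x_1^2)=-3\beta_1$ tends to $+\infty$, and by (\ref{gs}) it eventually satisfies
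\be
\psi''=4x_1^2-2x_1S-2D^2\le-2Q .
\ee
Being concave and unbounded above, $\psi$ has $\psi'\ge0$ and grows at most linearly. Hence $s_+=\infty$ and $Q$ is integrable. By (b) and (\ref{mono}), $P\to+\infty$, so $s^{-1}\ln a\to\infty$. As $\max\beta_i\le2\psi/3$, we get $Q\ge a^4e^{-2\psi/3}\to\infty$. This contradicts the integrability of $Q$.

Thus $\beta(\eta_n)$ is bounded along some sequence $\eta_n\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the translates of $(\beta,\nu,h)$ converges locally uniformly on the real line. The limit solves the first two equations (\ref{conf}) and the constraint (\ref{confcon}), with $h\equiv h_\infty$ and with the three ratios replaced by their limits. Along it $\hat U$ and $|\nu|$ are constant. If $a_\infty=\infty$, these equations give $\hat U=h_\infty^2/3\ge0$ and $\nu=0$. Then $\beta$ is a critical point with $\hat U\ge0$, which is impossible. So $a_\infty<\infty$, and the limit is a solution of (\ref{evol}) and (\ref{con}) with constant volume.

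{\em Solutions of constant volume.} For such a solution $U=-3\mu\le0$ and $\Sigma$ are constant. We claim that $\Sigma=0$. Otherwise $\beta$ runs through a whole component of a regular level curve of $\hat U$, with $-3<\hat U\le0$. At a point of this curve with $x_2=x_3$, put $\theta=x_1/x_2\ne1$. By reflection symmetry the velocity there has $u_1=0$ and $u_2=-u_3$. Using $P'=0$ we find
\[
u_1'=\tfrac43x_1(x_2-x_1),\qquad D'=2x_2u_2,\qquad S'=0,\qquad S''=x_2(\Sigma^2-u_1').
\]
Differentiating $U=x_1^2-2x_1S+D^2$ twice then gives
\be\label{Upp}
0=U''=2x_2^2(2-\theta)\Sigma^2-\tfrac83x_2^4\,\theta^2(1-\theta)^2 .
\ee
In particular $\theta<2$. The level $\hat U=0$ consists of the three curves $a_i=a_j+a_k$. After relabelling, each contains a point with $x_2=x_3$ and $\theta=4$, so this level is excluded.

For $-3<\hat U<0$ the component is a closed curve. It encloses a critical point, hence the origin, and so it meets the line $x_2=x_3$ at a point with $\theta<1$ and at another with $\theta>1$. On this line
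\[
|U|=x_2^2\,\theta(4-\theta),\qquad 27-|\hat U|^3=27-\theta(4-\theta)^3=(1-\theta)^2(\theta^2-10\theta+27).
\]
Therefore (\ref{Upp}) can be written as
\be
\frac{3\Sigma^2}{4|U|\,(27-|\hat U|^3)}=\frac{\theta}{(2-\theta)(4-\theta)(\theta^2-10\theta+27)} .
\ee
The left-hand side is the same at both points. The right-hand side is strictly increasing on $0<\theta<2$, since the three factors of its denominator are positive and decreasing. This contradiction proves that $\Sigma=0$. The limit is then the static universe $\beta=0$, and
\be\label{static}
\mu=a^4,\qquad 4m-4B=3a^4\qquad\hbox{at } a=a_\infty .
\ee

{\em Approach to the static universe.} Return to the original solution, for which now $P\to0$ and $s_+=\infty$. Put $\alpha=6\ln(a/a_\infty)$, so that $\alpha'=P$, and regard $\Phi=4m-4B-3a^4$ as a function of $\alpha$. Then $\Phi_\alpha=2(\mu-a^4)$. By (\ref{static}), $\Phi(0)=\Phi_\alpha(0)=0$, the sum over fluids is not empty, and
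\[
\gamma^2:=-\tfrac32\Phi_{\alpha\alpha}(0)=\tfrac12\sum_l(1+3w_l)(1-w_l)\,c_l\,a_\infty^{3(1-w_l)}>0 .
\]
Equations (\ref{evol}) and (\ref{con}) read
\[
P'=(U+3a^4)+\tfrac32\Phi_\alpha,\qquad \tfrac12\Sigma^2+(U+3a^4)=\tfrac13P^2-\Phi .
\]
Both terms on the left of the second equation are nonnegative. Hence
\be
\alpha'=P,\qquad P'=-\gamma^2\alpha+O(\alpha^2+P^2).
\ee
The pair $(\alpha,P)$ never vanishes, since this would give $\Sigma=0$ and $\beta=0$, and the solution would be axisymmetric. So the polar angle of $(\gamma\alpha,P)$ is defined, and its derivative tends to $-\gamma$. Then $P$ changes sign infinitely often, contrary to our assumption. This completes the proof for model (3).

\medskip
\noindent{\bf (4)} \ The remaining models, with any perfect fluids (\ref{fluids}). For types I, II, VI$_0$ and VII$_0$, choose the labels so that $n_1=0$, and put $u^*=\sqrt B\,(2,-2,-2)$. Then $|u_i'|\le C(x_2^2+x_3^2+m)$. For the axisymmetric solutions of types VIII and IX, with $y_2=y_3$, put $u^*=\sqrt B\,(-\frac52,1,1)$. Then $|u_i'|\le C(x_1^2+x_1x_2+m)$.

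In both cases $\sum_{i<j}u_i^*u_j^*=-4B$ and $u_2^*+u_3^*\ne0$. The constraint $\sum_{i<j}u_iu_j=U+4m-4B$ can thus be solved for $u_1$, giving an open set of data in the given family with all $x_i<\epsilon$ and $|u-u^*|<\delta/2$. For small $\delta$, as long as $|u-u^*|\le\delta$, the volume and every term in the above bounds decay exponentially in $s$. The total change of $u$ is then at most $C\epsilon^c$, which is less than $\delta/2$ for small $\epsilon$. By continuity $|u-u^*|<\delta$ for all later $s$. Hence $V\to0$ within the finite proper time $\int V\,ds$, and the spacetime scalar curvature $(2B+O(m))/V^2$ diverges.

\medskip
We have thus proved the following classification, valid for every $B>0$ and for ordinary matter satisfying (\ref{hyp}).

\medskip
\noindent i) {\em Every solution of type VIII which is not axisymmetric is timelike and null geodesically complete in both time directions. It contracts from infinite volume, bounces exactly once, and expands to infinite volume.}

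\medskip
\noindent ii) {\em Every solution of type IX which is not axisymmetric is timelike and null geodesically complete in both time directions. Its mean scale factor exceeds $a_*=c(w_*)B^{1/4}$ at arbitrarily late and arbitrarily early times.}

\medskip
\noindent iii) {\em If the ordinary matter is absent or consists of perfect fluids with $-1/3<w_l<1$, every solution in ii) has infinitely many bounces and recollapses, both to the future and to the past. This covers the model (\ref{frw}) and the pure phantom model.}

\medskip
\noindent iv) {\em For any perfect fluids (\ref{fluids}), each of the types I, II, VI$_0$ and VII$_0$, and each of the axisymmetric families of types VIII and IX, contains a nonempty open set of solutions which reach a curvature singularity in finite proper time.}

\section{Conclusion}

We have studied the bounce produced by the self-gravitational corrections under homogeneous perturbations of arbitrary amplitude. In types VIII and IX the correction does not have to dominate the initial shear. Any positive value of $M\omega$ makes the spacetime causally geodesically complete, outside a set of data of codimension two, and the closed universe remains cyclic under every non-axisymmetric perturbation of type IX. Among the models of class A, only these two types are generically nonsingular. Without ordinary matter, statements ii) and iii) prove the conjecture of \cite{Vol,ACGT}, and iv) shows that the axisymmetric exceptions cannot be removed.

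These results concern the effective four-dimensional equations. We have not constructed an anisotropic bulk, nor included tilt, inhomogeneities or terms of higher order in $\omega$. Completeness also gives no uniform bound on the curvature. By continuous dependence on the data, solutions close to the singular axisymmetric ones bounce at arbitrarily small volume, where higher corrections may matter. It remains open whether the volume of each individual type IX solution stays between positive finite bounds, as the numerical results of \cite{Vol} suggest. It would also be interesting to treat the exceptional type VI$_{-1/9}$, the remaining oscillatory Bianchi model, by the same method.

\end{document}
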